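# Proper composition of microsheaves and of quantized correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that microsheaf kernels on exact symplectic manifolds can be composed whenever their supports compose properly. No constructibility, isotropy or transversality is required. We deduce that conic microsheaf quantization commutes with composition for arbitrary closed correspondences of bounded action between arbitrary Liouville manifolds, under a properness condition which cannot be omitted. Li, Nadler and Shende treated Weinstein manifolds, assuming that both correspondences and their composite are 'sufficiently Legendrian'.

The main new ingredient is a dévissage: near a leaf of a coisotropic, a properly supported microsheaf is a retract of a finite extension of sheaves, each living in a single Darboux chart.

## 1. Introduction

Lagrangian correspondences ought to be the morphisms of symplectic geometry [W], but the composite of two smooth ones can be very singular. In Floer theory one therefore asks that the composite be embedded [WW] or immersed [F]. Sheaves on manifolds have no such difficulty, since any two integral kernels can be composed.

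Microsheaves extend sheaf theory from cotangent bundles to exact symplectic manifolds [KS, S, NS]. They are defined by sheafifying quotient categories, so it is not clear how to compose them. Kashiwara and Schapira compose germs when the relevant fibre of the composition of supports is an isolated point [KS, §7.3]. There is a microlocal convolution with values in ind-sheaves [KSIW], and a theory of kernels supported on products of subanalytic isotropics [KL].

The closest earlier work is that of Li, Nadler and Shende [LNS], since applied in [GKLW]. They compose microsheaves on Weinstein manifolds and prove compatibility with quantization. Their argument uses doubling and gapped nearby cycles, and requires both supports and their composite to be 'sufficiently Legendrian'.

That class is not closed under composition. The 1-jet of a smooth function composed with the zero section is its set of critical values, which may accumulate; examples of this kind appear in [LNS, §§3.3, 8.2]. The class also excludes Liouville manifolds whose cores have more than half the dimension, such as those of [M]. Here we remove all hypotheses of Legendrian type, together with the Weinstein hypothesis.

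Let us fix notation. Let $(W,\lambda)$ be a Liouville manifold with Maslov data, Liouville flow $\phi^s$ and core $\mathfrak c_W$. Write $T=T^*\mathbb R$, with Liouville form $\tau\,dt$, and $T_+=\{\tau>0\}$. Call $L\subset W\times\mathbb R$ *bounded* if it lies in some $W\times[-N,N]$. For such $L$, with projection $\bar L\subset W$, put
$$
\begin{aligned}
\mathfrak c_{W,\partial L}&=\mathfrak c_W\cup\{\lim \phi^{-s_n}(y_n)\mid y_n\in\bar L,\ s_n\to+\infty\},\\
\operatorname{Cone}(L)&=\{(\phi^{\log\tau}(x),t,\tau)\mid (x,t)\in L,\ \tau>0\},\\
\mathfrak c^L_W&=\operatorname{Cone}(L)\cup\big(\mathfrak c_{W,\partial L}\times\{t\ge -N,\ \tau=0\}\big)\subset W\times T .
\end{aligned}
$$
When $L$ is eventually conic, $\mathfrak c_{W,\partial L}$ is the union of the core and the cone over $\partial L$, as in [LNS]. For closed bounded $L$ there are functors
$$\Gamma(\mu sh_L)\longleftarrow\Gamma(\mu sh_{\mathfrak c_W^L})\xrightarrow{\ i_\infty^*\ }\Gamma(\mu sh_{\mathfrak c_{W,\partial L}}),$$
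given by restriction to $\tau>0$ and to $t\gg0$. Objects of the middle category are called *quantizations* of $L$.

Given $W_1,W_2,W_3$, let $W_{ij}=W_i^-\times W_j$. For $L_{12}\subset W_{12}\times\mathbb R$ and $L_{23}\subset W_{23}\times\mathbb R$, set
$$L_{13}=\{(x_1,x_3,t_1+t_2)\mid (x_1,x_2,t_1)\in L_{12},\ (x_2,x_3,t_2)\in L_{23}\},$$
and abbreviate $\mathfrak c_{ij}=\mathfrak c_{W_{ij},\partial L_{ij}}$.

**Theorem I** (Section 6.2). *Let $W_1,W_2,W_3$ be Liouville manifolds with Maslov data, and let $L_{12}$, $L_{23}$ be any closed bounded subsets such that*
$$\mathfrak c_{12}\times_{W_2}\mathfrak c_{23}\to W_{13}\quad\text{is proper.}\tag{P}$$
*Then $L_{13}$ is closed and $\mathfrak c_{13}\subset\mathfrak c_{23}\circ\mathfrak c_{12}$. There are associative composition functors, exact in each variable, which make the following diagram commute:*
$$
\begin{array}{ccc}
\Gamma(\mu sh_{L_{12}})\times\Gamma(\mu sh_{L_{23}})&\xrightarrow{\ \star\ }&\Gamma(\mu sh_{L_{13}})\\[2pt]
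\big\uparrow&&\big\uparrow\\[2pt]
\Gamma(\mu sh_{\mathfrak c^{L_{12}}_{W_{12}}})\times\Gamma(\mu sh_{\mathfrak c^{L_{23}}_{W_{23}}})&\xrightarrow{\ \star\ }&\Gamma(\mu sh_{\mathfrak c^{L_{13}}_{W_{13}}})\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\Gamma(\mu sh_{\mathfrak c_{12}})\times\Gamma(\mu sh_{\mathfrak c_{23}})&\xrightarrow{\ \circ\ }&\Gamma(\mu sh_{\mathfrak c_{23}\circ\mathfrak c_{12}}).
\end{array}
$$
*Suppose moreover that the three $L_{ij}$ are smooth Legendrians, that $P=L_{12}\times_{W_2}L_{23}$ is a clean fibre product, and that $P\to L_{13}$ is a submersion. Then the top arrow restricts a product of twisted local systems to $P$ and takes homology along the fibres of $P\to L_{13}$.*

For eventually conic correspondences, (P) says exactly that $L_{12}\times_{W_2}L_{23}\to W_{13}$ is proper. It holds if either correspondence is compact. It also holds under the hypothesis of [LNS, Theorem II], and for generic smooth eventually conic Legendrians over Weinstein manifolds (Remark 6.1.3).

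Condition (P) is not written in [LNS, Theorem I], but some such condition is needed there as well. For cotangent bundles the bottom arrow is meant to be the composition of sheaves [LNS, §10.1]. With that normalization, the statement without (P) fails for real analytic conormal bundles with smooth composite (Example A.1). For general bounded sets, no enlargement of $L_{13}$ repairs it (Example A.2).

Theorem I rests on the following result, which involves no Liouville dynamics.

**Theorem II** (Theorem 5.1.2 and Proposition 5.2.1). *Let $W_1,W_2,W_3$ be exact symplectic manifolds with Maslov data. Let $F_{12}$, $F_{23}$ be arbitrary microsheaves on $W_{12}$, $W_{23}$ such that $\operatorname{supp}F_{12}\times_{W_2}\operatorname{supp}F_{23}\to W_{13}$ is proper. Then there is a microsheaf $F_{23}\circ F_{12}$, supported in $\operatorname{supp}F_{23}\circ\operatorname{supp}F_{12}$ and characterized by*
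$$\operatorname{Hom}(F_{23}\circ F_{12},G)\simeq\operatorname{Hom}(F_{12}\boxtimes F_{23},\,G\boxtimes\mathcal O_{W_2})$$
*over every open subset of $W_{13}$. Here $\mathcal O_{W_2}$ is a fixed rank one microsheaf on the diagonal. This composition is associative and unital. On cotangent bundles it is the composition of sheaves.*

The universal property makes the construction local on $W_{13}$, so the difficulty is existence near one point. The fibre over that point need not lie in a Darboux chart. We map sheaves cut off in charts to $F_{12}\boxtimes F_{23}$, take the cone, and repeat. Each resulting morphism is locally zero, so a sufficiently long composite vanishes. This exhibits $F_{12}\boxtimes F_{23}$ as a retract of an object to which the direct image theorem of [KS] applies. The device is modelled on Kelly's ghost lemma [Ke] and on the cup-length bound for Lusternik–Schnirelmann category.

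Once composition is known to be local and exact, the upper square of Theorem I is formal. The lower square follows from a support estimate of the kind introduced by Tamarkin [T, GS]. Neither doubling nor nearby cycles are used.

We prove no new existence theorem for quantizations. We do not use presentability, which is why the diagram has $\times$ where that of [LNS] has $\otimes$. We leave open whether improper pairs of *eventually conic* sets can be composed after enlarging the targets. In particular, we do not extend the bottom arrow to kernels which meet along a stop of $W_2$.

### Conventions

Categories are $\infty$-categories, and $\operatorname{Hom}$ is the mapping spectrum. Coefficients lie in a compactly generated symmetric monoidal stable category $\mathcal C$ with compact unit $k$, for instance spectra or complexes over a commutative ring. As in [NS, LNS], we use the results of [KS] with these coefficients.

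Liouville manifolds are completions of nonempty compact domains. All exact symplectic manifolds carry Maslov data, and cotangent bundles carry that of the fibre polarization. The manifold $W^-$ is $(W,-\lambda)$ with the opposite Maslov data. We write $\mu sh_K$ for microsheaves supported in $K$. For $L\subset W\times\mathbb R$, we regard $\Gamma(\mu sh_L)$ as the category of microsheaves on the symplectization $W\times T_+$ supported in $\operatorname{Cone}(L)$.

## 2. Sample applications

### 2.1. A category of quantized correspondences

Theorem I puts no regularity condition on $L_{13}$, so it can be iterated. Consider the hypothesis of [LNS, Theorem II]:
$$\mathfrak c_{12}\circ\mathfrak c_{W_1}\subset\mathfrak c_{W_2}.\tag{1}$$

**Corollary 2.1.1.** *There is a category whose objects are Liouville manifolds with Maslov data, whose morphisms are isomorphism classes of quantizations of closed bounded sets satisfying (1), and whose composition is $\star$. Each such quantization $F$ defines a functor*
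$$\Phi_F=i_\infty^*F\circ(-):\Gamma(\mu sh_{\mathfrak c_{W_1}})\to\Gamma(\mu sh_{\mathfrak c_{W_2}}).$$
*Identities give identity functors, and $\Phi_{F'\star F}\simeq\Phi_{F'}\Phi_F$.*

*Proof.* By Lemma 6.1.2, condition (1) implies (P) for every $L_{23}$. It is preserved by composition because $\mathfrak c_{13}\subset\mathfrak c_{23}\circ\mathfrak c_{12}$.

Let $\mathbf 1_W$ be the unit of Proposition 5.2.1. Then $\mathbf 1_W\boxtimes k_{[0,\infty)}$ quantizes $\Delta\times\{0\}$. For any quantization $F$, the microsheaf $(\mathbf 1_W\boxtimes k_{(0,\infty)})\star F$ is supported in $\tau=0$, so it vanishes by Lemma 6.1.1. Hence
$$(\mathbf 1_W\boxtimes k_{[0,\infty)})\star F\simeq(\mathbf 1_W\boxtimes k_{\{0\}})\star F\simeq F,$$
and likewise on the other side.

The functor $\Phi_F$ is defined since $\mathfrak c_{W_1}$ is compact, and it has the stated target by (1). The last assertions follow from the lower square of Theorem I and from Theorem II. ∎

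For example, closed embedded exact Lagrangians in Weinstein manifolds, equipped with twisted local systems, have quantizations [NS; LNS, §6.2]. For any chain of such correspondences, the composite of the associated functors comes from a quantization of the set-theoretic composite, however singular that set is.

### 2.2. Coisotropic fibrations

Let $P\subset W_2$ be a coisotropic submanifold whose null foliation is a proper fibration $P\to W_1$. Suppose that $P\subset W_{12}$ lifts to an eventually conic Legendrian $L$, and let $L'$ be its transpose, with $t$ replaced by $-t$.

The fibre product $L\times_{W_2}L'$ is $P$, and it is clean because $P\to W_2$ is an embedding. The composite is the diagonal of $W_1$. By Theorem I, quantizations of $L$ and $L'$ compose to a quantization of the diagonal whose local system is the twisted homology of the fibres of $P\to W_1$.

## 3. Recollections on microsheaves

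### 3.1. Microsheaves and products

We use the following properties of the sheaf of stable categories $\mu sh_W$ constructed in [S, NS]; see also [CKNS1] and [LNS, §5]. An *embedding* means an open embedding which preserves the 1-forms, together with an identification of Maslov data.

**(M1) Local model** [KS, §6.1; NS]. The sheaf $\mu sh_W$ is compatible with embeddings, and supports are closed and conic. On $T^*X$ it is the sheafification of
$$\Omega\mapsto \operatorname{Sh}(X)/\operatorname{Sh}_{T^*X\setminus\Omega}(X).$$
Its global sections are then $\operatorname{Sh}(X)$, its Hom sheaves are $\mu hom$, and support is microsupport. Near a point where $\lambda\ne0$, any $W$ embeds in $T^*\mathbb R^n$, by Darboux's theorem and because Maslov data on a ball are unique up to isomorphism.

**(M2) External product.** Give $W\times V$ the product Maslov data. There is a morphism of sheaves $(F,G)\mapsto F\boxtimes G$ with values in $\mu sh_{W\times V}$. It is exact in each variable, associative, commutative and compatible with embeddings. On cotangent bundles it is induced by the external product of sheaves.

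For stably polarized manifolds, this is the external product of sheaves applied to the product of the embeddings that define $\mu sh$. The passage to Maslov data is in [LNS, §5.8]. We need only the functor, whose construction involves no condition on supports. We use no Künneth equivalence.

**(M3) Stabilization** [KS, Propositions 6.6.1–6.6.2; NS, Lemma 6.3]. Let $\Lambda\subset V$ be a closed conic Lagrangian submanifold. The sheaf $\mu sh_\Lambda$ is locally constant with stalk $\mathcal C$; its sections are the twisted local systems. A section $\mathcal O$ is *simple* if its stalks are invertible. For simple $\mathcal O$, the functor $G\mapsto G\boxtimes\mathcal O$ is an equivalence
$$\operatorname{pr}_W^{-1}\mu sh_W\simeq\mu sh_{W\times\Lambda}$$
of sheaves on $W\times\Lambda$. In particular, if an open set $\mathcal B\subset W\times\Lambda$ is a trivial bundle of open balls over $U\subset W$, then $\mu sh_W(U)\simeq\mu sh_{W\times\Lambda}(\mathcal B)$.

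We write $\delta$ for the simple microsheaf on $\{t=0\}\subset T_+$ defined by $k_{\{0\}}$.

**(M4) The diagonal** [CKNS2; LNS, §2.2]. The diagonal $\Delta\subset W\times W^-$ carries a simple microsheaf. We fix one and call it $\mathcal O_W$. For $W=T^*M$, we identify $W^-$ with $T^*M$ by the antipodal map and take $\mathcal O_W=\Delta_*\omega_M$. On products we take external products.

### 3.2. Two local facts

**Proposition 3.2.1** ([KS, Propositions 4.4.5–4.4.7]). *Let $q:X\times Y\to X$ be proper on the support of $R\in\operatorname{Sh}(X\times Y)$, and let $\pi:T^*X\times 0_Y\to T^*X$ be the projection. For $G\in\operatorname{Sh}(X)$, the unit $R\to q^!q_!R$ induces an isomorphism*
$$\mu hom(q_!R,G)\simeq\pi_*\mu hom(R,q^!G).$$

Any isomorphism of this shape which is natural in $G$ has the stated form. Indeed, by the Yoneda lemma on stalks it is induced by the image of $\operatorname{id}_{q_!R}$, and taking global sections shows that this image is a unit of adjunction.

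**Lemma 3.2.2.** *If $\lambda_W(p)\neq0$, idempotents split in the homotopy category of the stalk $(\mu sh_W)_p$.*

*Proof.* The stalk is a filtered colimit of the quotients in (M1). The subcategories $\operatorname{Sh}_{T^*X\setminus\Omega}(X)$ are closed under direct sums [KS, Exercise V.7], so these quotients have direct sums. Idempotents therefore split in them [BN, Proposition 3.2]. An idempotent in the homotopy category of the colimit comes from an idempotent at some stage. ∎

## 4. Reduction of microsheaves

Fix exact symplectic manifolds $W$ and $V$, a closed conic Lagrangian submanifold $\Lambda\subset V$ of dimension $d$, and a simple microsheaf $\mathcal O$ on $\Lambda$. Put
$$C=W\times\Lambda,\qquad \pi:C\to W,\qquad \Pi G=G\boxtimes\mathcal O .$$
Let $\mathcal S$ be the inverse image of the sheaf $\mu sh_{W\times V}$ on $C$. It contains $\mu sh_C$ as a sheaf of full subcategories. A microsheaf $F$ defined near $C$ gives a section of $\mathcal S$ with support $C\cap\operatorname{supp}F$. This section determines $\operatorname{Hom}(F,\Pi G)$, since $\Pi G$ is supported in $C$.

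### 4.1. Definition and formal properties

**Definition 4.1.1.** Let $U\subset W$ be open, $F\in\mathcal S(U\times\Lambda)$ and $E\in\mu sh_W(U)$. A morphism $\eta:F\to\Pi E$ is *universal* if it induces an isomorphism
$$\operatorname{Hom}(E|_{U'},G)\to\operatorname{Hom}(F|_{U'\times\Lambda},\Pi G)\tag{2}$$
for every open $U'\subset U$ and every $G\in\mu sh_W(U')$. It is a *reduction* of $F$ along $\Lambda$ if $B\boxtimes\eta$ is universal over $W'\times U$ for every exact symplectic $W'$ and every microsheaf $B$ on $W'$.

Taking $W'$ to be a point shows that reductions are universal. We also call $E$ the reduction of $F$.

**Lemma 4.1.2.**

1. *Reductions are unique up to contractible choice and functorial in $F$. If $F$ has a reduction near every point of $U$, it has one over $U$.*
2. *The reduction of $F$ is supported in the closure of $\pi(\operatorname{supp}F)$.*
3. *Let $F\to E'\boxtimes\mathcal O'$ be a reduction along $\Lambda'\subset V'$, with $E'$ defined near $C$. Let $E'\to E\boxtimes\mathcal O$ be a reduction along $\Lambda$. Then $F\to E\boxtimes\mathcal O\boxtimes\mathcal O'$ is a reduction along $\Lambda\times\Lambda'$.*
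4. *If $\eta$ is a reduction, so is $B\boxtimes\eta$. The external product of two reductions is a reduction.*
5. *If $\delta\boxtimes\eta$ is universal, so is $\eta$.*

*Proof.* (1) A universal morphism is an initial object among pairs $(E,\eta)$. This gives uniqueness and functoriality. For fixed $G$, the maps (2) form a morphism of sheaves, so being a reduction is a local condition. Reductions of $F$ thus form a sheaf of spaces whose values are empty or contractible. Such a sheaf has a global section if it is locally nonempty.

(2) Away from the closure of $\pi(\operatorname{supp}F)$, the zero object is a reduction.

(3) Compose the two isomorphisms (2), after taking the product with any $B$.

(4) The first assertion is immediate from the definition. The second follows from the first and part (3).

(5) By (M3), $\delta\boxtimes(-)$ replaces a Hom sheaf by its pullback to the product with a ray. It therefore changes neither side of (2). ∎

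**Lemma 4.1.3.** *Suppose $\lambda_W(p)\ne0$. The property of having a reduction over some neighbourhood of $p$ is preserved by shifts, cones and retracts.*

*Proof.* Shifts are clear. A morphism $f:F\to F'$ induces a morphism $e:E\to E'$ of reductions and a commuting square. We obtain $\operatorname{cone}(f)\to\Pi\operatorname{cone}(e)$. It is a reduction by the five lemma, since $B\boxtimes(-)$ is exact.

Now let $\eta'':F\oplus F'\to\Pi E''$ be a reduction, and let $e$ be the projector onto $F$. By universality there is an idempotent $\bar e$ of $E''$ in the homotopy category with $\Pi(\bar e)\eta''=\eta''e$. By Lemma 3.2.2, after shrinking $U$ it gives a splitting $E''=E\oplus E'$. Then $\eta''=\eta\oplus\eta'$. The map (2) for $B\boxtimes\eta$ is a direct summand of the one for $B\boxtimes\eta''$, so it is an isomorphism. ∎

### 4.2. Elementary microsheaves

**Lemma 4.2.1.** *Suppose $\lambda_W(p)\ne0$, and let $v\in\Lambda$. There are embeddings of a neighbourhood of $p$ in $T^*X$, where $X=\mathbb R^n$, and of a neighbourhood of $(p,v)$ in $T^*X\times T^*\mathbb R^d$, under which $C$ corresponds to $T^*X\times 0_{\mathbb R^d}$ and $\pi$ to the projection.*

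*Proof.* Choose coordinates near $p$ with $\lambda_W=\xi\,dx+\tau\,dt$ and $\tau(p)=1$. Choose symplectic coordinates $(y,\zeta)$ near $v$ with $\Lambda=\{\zeta=0\}$. Then $\lambda_V=\zeta\,dy+dh$. Since $\lambda_V|_\Lambda=0$, we may take $h|_\Lambda=0$.

For $(w,z)$ near $(p,v)$, put $z'=\phi^{-\log\tau(w)}(z)$. The form $\lambda_V$ annihilates its Liouville field, so the map $(w,z)\mapsto z'$ pulls it back to $\tau^{-1}\lambda_V$. Hence
$$\lambda_W+\lambda_V=\xi\,dx+\tau\,d\big(t+h(z')\big)+\tau\zeta(z')\,dy(z').$$
The map
$$(w,z)\mapsto\big((x,\,t+h(z');\,\xi,\tau),\ (y(z');\,\tau\zeta(z'))\big)$$
therefore preserves the 1-forms, and so is a local diffeomorphism. It has the required properties because $\Lambda$ is invariant under the flow and $h|_\Lambda=0$. ∎

In such a chart, a *box* is an open subset $\mathcal B\subset C$ corresponding to $U\times0_Y$, where $U$ is a neighbourhood of $p$ and $Y$ is an open ball. Boxes form a basis of neighbourhoods of $(p,v)$ in $C$.

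Let $R$ be a sheaf on $X\times Y$ supported over a compact subset of $Y$. It defines a section of $\mathcal S$ on $\mathcal B$ whose support is proper over $U$, and hence closed in $U\times\Lambda$. We call its extension by zero to $U\times\Lambda$ *elementary*.

**Lemma 4.2.2.** *Elementary microsheaves have reductions.*

*Proof.* Let $q:X\times Y\to X$ be the projection, and let $\eta:R\to J:=q^!q_!R$ be the unit. For $U'\subset U$ open, put $\mathcal B'=\mathcal B\cap\pi^{-1}(U')$. By (M3), both $q^!$ and $\Pi$ give equivalences
$$\mu sh_W(U')\to\mu sh_C(\mathcal B').$$
We do not need them to agree.

Using the first equivalence and Proposition 3.2.1, we see that $\eta$ induces
$$\operatorname{Hom}(J|_{\mathcal B'},J')\simeq\operatorname{Hom}(R|_{\mathcal B'},J')\qquad\text{for all }J'\in\mu sh_C(\mathcal B').\tag{3}$$
Indeed, the claim is local on $U'$, so we may assume $J'=q^!G$ for a sheaf $G$.

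Using the second equivalence, write $J|_{\mathcal B}\simeq(\Pi E)|_{\mathcal B}$. Then $\eta$ extends by zero to a morphism $R\to\Pi E$ on $U\times\Lambda$. Taking $J'=\Pi G$ in (3) shows that it is universal.

It remains to show that $B\boxtimes\eta$ is universal. By Lemma 4.1.2(5) we may replace $B$ by $\delta\boxtimes B$, and so assume that $\lambda_{W'}$ has no zeros. The question is local on $W'$, so we may further assume that $W'\subset T^*X'$ and that $B$ is a sheaf. Then $B\boxtimes R$ is elementary in the product chart. Since $q_!(B\boxtimes R)\simeq B\boxtimes q_!R$, its unit is $B\boxtimes\eta$. The preceding argument applies. ∎

### 4.3. Existence of proper reductions

**Lemma 4.3.1.** *Let $f_0,\dots,f_d$ be composable morphisms between global sections of a sheaf of stable categories. Suppose $f_i$ is null on $O_i$, where the $O_i$ form an open cover. Then $f_d\cdots f_0$ is null.*

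*Proof.* By induction it suffices to treat two morphisms. Let $Z\subset O_1$ be the complement of $O_0$. A nullhomotopy on $O_0$ lifts $f_0$ to a section $\tilde f_0$ of the Hom sheaf with support in $Z$. Sections with support in $Z$ can be computed on $O_1$, where composition with $f_1$ is null. Thus $f_1\tilde f_0$ is null, and so is its image $f_1f_0$. ∎

**Theorem 4.3.2.** *If $\pi$ is proper on the support of $F\in\mathcal S(C)$, then $F$ has a reduction. It is supported in $\pi(\operatorname{supp}F)$, and it is an exact functor of $F$.*

*Proof.* Only existence needs proof. The support estimate is Lemma 4.1.2(2), and a partially defined left adjoint preserves finite colimits.

Assume first that $\lambda_W$ has no zeros. By Lemma 4.1.2(1) we may work over a neighbourhood $U$ of a point $p$, which we shrink finitely many times. By properness we may assume that $F_0:=F$ is supported in $U\times K_0$ with $K_0$ compact.

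*Step 1: a morphism which is locally null.* Let $v\in K_0$. On a small box $U\times 0_Y$ around $(p,v)$, the object $F_0$ is represented by a sheaf $\tilde F$. Choose a smaller open ball $Y'\Subset Y$ around the point corresponding to $v$. The morphism $\tilde F_{X\times Y'}\to\tilde F$ extends by zero to a morphism $R_v\to F_0$. Its source is elementary, and it is invertible near $(p,v)$.

Choose finitely many $v$ such that, at each point of $\{p\}\times K_0$, one of these morphisms is invertible. Define $f_0$ by the cofibre sequence
$$\textstyle\bigoplus_v R_v\to F_0\xrightarrow{f_0}F_1 .$$
The germ of $f_0$ is null at every point of $\{p\}\times\Lambda$. Indeed, at such a point either $F_0$ vanishes or some $R_v\to F_0$ is invertible.

The object $F_1$ is again supported in the product of $U$ with a compact set, so we can repeat the construction. We obtain
$$F_0\xrightarrow{f_0}F_1\to\cdots\xrightarrow{f_d}F_{d+1}.$$
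Each $f_i$ has null germs along $\{p\}\times\Lambda$, and its fibre is a finite sum of elementary objects.

*Step 2: the composite is null.* Let $K$ be a compact set such that all the $F_i$ are supported in $U\times K$. After shrinking $U$, we can cover $K$ by finitely many open sets $O$ such that every $f_i$ is null on $U\times O$. Add $\Lambda\setminus K$ to this cover.

Triangulate $\Lambda$ so finely that the open star of each vertex lies in a member of the cover. Let $O_i$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $i$-simplices. The sets $O_0,\dots,O_d$ cover $\Lambda$. Each is a *disjoint* union of open sets contained in members of the original cover. Hence $f_i$ is null on $U\times O_i$. By Lemma 4.3.1, $f=f_d\cdots f_0$ is null.

*Step 3: conclusion.* Since $f$ is null, $F$ is a retract of $\operatorname{fib}(f)$. This fibre is an iterated extension of the $\operatorname{fib}(f_i)$. Lemmas 4.2.2 and 4.1.3 now give a reduction of $F$ near $p$.

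Finally, let $W$ be arbitrary. The Liouville form of $T_+\times W$ has no zeros, so $\delta\boxtimes F$ has a reduction $\eta^+:\delta\boxtimes F\to\Pi E^+$. The object $E^+$ is supported in $\{t=0\}$. By (M3), $E^+\simeq\delta\boxtimes E$ and $\eta^+\simeq\delta\boxtimes\eta$ for some $\eta:F\to\Pi E$. Lemma 4.1.2(5), applied to each $B\boxtimes\eta$, shows that $\eta$ is a reduction. ∎

## 5. Composition of microsheaves

In this section the $W_i$ are arbitrary exact symplectic manifolds.

### 5.1. Definition and associativity

**Definition 5.1.1.** For microsheaves $F_{12}$ on $W_{12}$ and $F_{23}$ on $W_{23}$, let $F_{23}\circ F_{12}$ be the reduction of $F_{12}\boxtimes F_{23}$ along $\Delta\subset W_2\times W_2^-$, with respect to $\mathcal O_{W_2}$.

For microsheaves $F_{ij}$ on $W_{ij}\times T$, or on $W_{ij}\times T_+$, use the coordinates $t=t_1+t_2$ and $u=t_1$ on $\mathbb R^2$. Let $F_{23}\star F_{12}$ be the reduction of $F_{12}\boxtimes F_{23}$ along
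$$\Delta\times0_{\mathbb R_u}\subset W_2\times W_2^-\times T^*\mathbb R_u,$$
with respect to $\mathcal O_{W_2}\boxtimes\omega_{\mathbb R}$. In the original coordinates,
$$C=\{x_2=x_2',\ \tau_1=\tau_2\},\qquad \pi=(x_1,x_3,t_1+t_2,\tau_1).\tag{4}$$

In either case we call the pair *proper* if $\pi$ is proper on $C\cap(\operatorname{supp}F_{12}\times\operatorname{supp}F_{23})$.

**Theorem 5.1.2.** *The operations $\circ$ and $\star$ are defined on proper pairs and have the following properties.*

1. *They are exact in each variable. The result is supported in $\pi\big(C\cap(\operatorname{supp}F_{12}\times\operatorname{supp}F_{23})\big)$.*
2. *Over an open set $U$, the result depends only on the germ of $F_{12}\boxtimes F_{23}$ along $\pi^{-1}(U)$. In particular, $\star$ commutes with restriction to $\tau>0$.*
3. *If $W_i=T^*M_i$, then $\circ$ is the composition of sheaf kernels. The operation $\star$ is that composition followed by $s_!$, where $s(t_1,t_2)=t_1+t_2$.*
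4. *If $(G_{12},G_{23})$ is a proper pair and $A,A'\in\operatorname{Sh}(\mathbb R)$ have supports bounded below, then*
$$(G_{23}\boxtimes A')\star(G_{12}\boxtimes A)\simeq(G_{23}\circ G_{12})\boxtimes s_!(A\boxtimes A').$$
5. *Any two bracketings of a chain of microsheaves, in which all the pairs composed are proper, give canonically isomorphic results.*

*Proof.* Existence, (1) and (2) follow from Theorem 4.3.2 and Definition 4.1.1.

For (3), the reduction is a sheaf on $M_1\times M_3$ which corepresents
$$G\mapsto\operatorname{Hom}(F_{12}\boxtimes F_{23},\,G\boxtimes\Delta_*\omega_{M_2}).$$
By adjunction, the sheaf $\operatorname{pr}_{13!}\Delta^*(F_{12}\boxtimes F_{23})$ corepresents the same functor. The argument for $\star$ is the same, since $s^!=(-)\boxtimes\omega_{\mathbb R_u}$.

Part (4) follows from Lemma 4.1.2(4) and from (3) applied to the proper pair $(A,A')$.

For (5), Lemma 4.1.2(3) and (4) show that every bracketing is a reduction of the total external product along the product of all intermediate diagonals. In the case of $\star$ one also reduces along the zero sections of the auxiliary coordinates $u$. For a chain of length $m$, the auxiliary coordinates of any bracketing form a basis of the linear functions of $t_1,\dots,t_{m-1}$. Two bracketings thus differ only by a linear change of these coordinates, which preserves the zero section and the dualizing sheaf. Uniqueness of reductions gives the isomorphism. ∎

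**Remark 5.1.3.** Consider compact supports in $S^*(M_i\times M_j)$ on which neither component of the covector vanishes. In [LNS, §8.2], microsheaves on such supports are doubled, the doubles are composed as sheaves, and the result is microlocalized along the composite support. The doubles form a proper pair, so by (3) their composite is ours. The composability hypothesis made there says that the pushed-off copies do not contribute along the composite support. By (2), the two constructions agree in this case.

### 5.2. Units

We construct the unit by cancellation, following an idea of Saavedra; see [Ko].

**Proposition 5.2.1.** *There is a microsheaf $\mathbf 1_W$ on the diagonal of $W^-\times W$ which is a two-sided unit for $\circ$. The microsheaf $\mathbf 1_W\boxtimes k_{\{0\}}$ is a two-sided unit for $\star$.*

*Proof.* Let $I$ be any simple microsheaf on the diagonal. For $F$ on $W_0^-\times W$, the support of $F\boxtimes I$ meets each fibre of $\pi$ in at most one point, and only the germ of $F$ at the base point enters there. So $I\circ F$ is defined even for local sections $F$, after extending $F\boxtimes I$ by zero along the fibres. Thus $I\circ(-)$ is an endomorphism of the sheaf $\mu sh_{W_0^-\times W}$. We check on stalks that it is an equivalence.

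Suppose first that the Liouville forms of $W_0$ and $W$ have no zeros. In Darboux charts, $I$ and $\mathcal O_W$ are $k_\Delta$ and $\Delta_*\omega$ up to invertible constants. These constants change the functor only by an invertible constant. By Theorem 5.1.2(3), $k_\Delta\circ(-)$ is the identity on sheaves. It is therefore the identity on each stalk, which is a localization of the category of sheaves.

In general, multiply $W_0^-$ and $W$ by $T_+$, and replace $I$ by $I\boxtimes k_\Delta$. The new functor is an equivalence of sheaves, so it preserves supports exactly. By Lemma 4.1.2(4), it sends $F\boxtimes\delta\boxtimes\delta$ to $(I\circ F)\boxtimes\delta\boxtimes\delta$. By (M3), the original functor is an equivalence.

Now choose $\mathbf 1_W$ with $I\circ\mathbf 1_W\simeq I$. It is supported on the diagonal. Associativity gives $I\circ(\mathbf 1_W\circ F)\simeq I\circ F$, and hence $\mathbf 1_W\circ F\simeq F$ naturally in $F$. Symmetrically there is a right unit, and a left unit and a right unit are isomorphic.

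Put $J=\mathbf 1_W\boxtimes k_{\{0\}}$. The same local calculation shows that $J\star(-)$ and $(-)\star J$ are equivalences. By Theorem 5.1.2(4), $J\star J\simeq J$. Cancelling as before proves the second assertion. ∎

This completes the proof of Theorem II.

### 5.3. Clean intersections

We return to the notation of Section 4.

**Proposition 5.3.1.** *Suppose $\lambda_W$ has no zeros. Let $\Xi$ be a closed conic Lagrangian submanifold of a neighbourhood of $C$, meeting $C$ cleanly along $P$. Suppose $\pi|_P$ is a proper submersion onto a closed conic Lagrangian submanifold $\Xi'\subset W$. Then there is a canonical equivalence*
$$\rho:\mu sh_\Xi|_P\simeq(\pi|_P)^{-1}\mu sh_{\Xi'}.$$
*The reduction of $F\in\Gamma(\mu sh_\Xi)$ is the homology of $\rho(F|_P)$ along the fibres of $P\to\Xi'$.*

*Proof.* The Lagrangian $\Xi''=\Xi'\times\Lambda$ contains $P$ and lies in $C$. It therefore meets $\Xi$ cleanly along $P$. By the normal form for clean pairs of conic Lagrangians [H, Theorem 21.2.10], near any point of $P$ there is a chart in which
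$$\Xi=T^*_Z\mathbb R^m,\qquad \Xi''=T^*_0\mathbb R^m,$$
with $Z$ a linear subspace.

Microsheaves on these Lagrangians are locally $A_Z$ and $A'_{\{0\}}$, with $A,A'\in\mathcal C$. The sheaf $\mu hom(A_Z,A'_{\{0\}})$ is constant on $P$ with stalk $\operatorname{Hom}(A,A')$ [KS, §4.4]. Hence $A_Z\to A_{\{0\}}$ is initial among germs of morphisms to microsheaves on $\Xi''$.

Initial morphisms glue. They define an equivalence $\rho:\mu sh_\Xi|_P\to\mu sh_{\Xi''}|_P$, whose target is $(\pi|_P)^{-1}\mu sh_{\Xi'}$ by (M3). The reduction $E$ of $F$ is supported in $\Xi'$, and for $G\in\Gamma(\mu sh_{\Xi'})$ we have
$$\operatorname{Hom}(E,G)\simeq\Gamma\big(P,\mu hom(F,\Pi G)\big)\simeq\operatorname{Hom}\big(\rho(F|_P),(\pi|_P)^{-1}G\big).$$
So $E$ is the value on $\rho(F|_P)$ of the left adjoint to pullback of twisted local systems. For a locally trivial fibration, that adjoint is fibrewise homology. ∎

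## 6. Composition of quantized correspondences

From now on $W$ and the $W_i$ are Liouville manifolds. The sets $L$, $L_{12}$, $L_{23}$ are closed and contained in $\{|t|\le N\}$.

### 6.1. Supports and properness

The set $\mathfrak c_{W,\partial L}$ is closed and invariant under the Liouville flow. The closure of $\operatorname{Cone}(L)$ adds only points of $\mathfrak c_{W,\partial L}\times\{|t|\le N,\ \tau=0\}$.

On $\{t>N\}$, a quantization $F$ of $L$ is supported in $\tau=0$. By (M3), it has there the form $G\boxtimes k_{(N,\infty)}$ for a unique $G$. This $G$ is $i_\infty^*F$.

**Lemma 6.1.1.** *Let $F$ be a microsheaf on $W\times T$, supported in $\operatorname{Cone}(L)\cup\{\tau=0\}$, with $t$ bounded below on its support. Then $F$ is supported in $\mathfrak c_W^L$. If $L=\varnothing$, then $F=0$.*

*Proof.* Away from the closure of $\operatorname{Cone}(L)$, the support of $F$ lies in $\tau=0$. By (M3), it is locally invariant there under translation in $t$.

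Let $(x,t_0,0)$ be a point such that the half-line $\{(x,t,0)\mid t\le t_0\}$ misses the closure of $\operatorname{Cone}(L)$. The support meets this half-line in an open and closed subset which is bounded below, hence empty. This applies if $x\notin\mathfrak c_{W,\partial L}$, if $t_0<-N$, or if $L=\varnothing$. ∎

In particular, the category of quantizations does not depend on $N$, and it does not change if stops are added to $\mathfrak c_{W,\partial L}$.

For $ij=12$ and $23$, define the closed sets
$$\Sigma_{ij}=\operatorname{Cone}(L_{ij})\cup\big(\mathfrak c_{ij}\times\{(t,\tau)\mid t\ge-N\}\big).$$

**Lemma 6.1.2.** *The following are equivalent.*

- *(a) Condition (P) holds.*
- *(b) If $(x_1,x_2)\in\mathfrak c_{12}$, $(x_2,x_3)\in\mathfrak c_{23}$, $x_1\in\mathfrak c_{W_1}$ and $x_3\in\mathfrak c_{W_3}$, then $x_2\in\mathfrak c_{W_2}$.*
- *(c) The map $\pi$ of (4) is proper on $C\cap(\Sigma_{12}\times\Sigma_{23})$.*

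*These conditions imply that $\mathfrak c_{13}\subset\mathfrak c_{23}\circ\mathfrak c_{12}$ and that $L_{12}\times_{W_2}L_{23}\to W_{13}$ is proper. For eventually conic $L_{12}$ and $L_{23}$, the latter properness is equivalent to them.*

*Proof.* If (b) fails at $(x_1,x_2,x_3)$, the forward Liouville orbit of this point leaves every compact set, while its image in $W_{13}$ stays in the core. So (a) implies (b). In the eventually conic case this orbit eventually lies in $\bar L_{12}\times_{W_2}\bar L_{23}$, so properness of $L_{12}\times_{W_2}L_{23}\to W_{13}$ also implies (b).

Assume (b). Take a sequence in $C\cap(\Sigma_{12}\times\Sigma_{23})$ along which $x_1^n$, $x_3^n$, $t_1^n+t_2^n$ and $\tau^n$ are bounded. Each $t_i^n$ is bounded, since $t_i^n\ge-N$. Suppose that $x_2^n\to\infty$ along a subsequence.

Choose $s_n\to\infty$ such that $\phi^{-s_n}(x_2^n)$ lies on the boundary of a fixed Liouville domain. After passing to a further subsequence, $\phi^{-s_n}(x_i^n)\to x_i$, where
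$$x_1\in\mathfrak c_{W_1},\qquad x_2\notin\mathfrak c_{W_2},\qquad x_3\in\mathfrak c_{W_3}.$$
Each $(x_1^n,x_2^n)$ lies in $\mathfrak c_{12}$ or in $\phi^{\log\tau^n}(\bar L_{12})$, and in the second case $\log\tau^n-s_n\to-\infty$. Hence $(x_1,x_2)\in\mathfrak c_{12}$. Likewise $(x_2,x_3)\in\mathfrak c_{23}$. This contradicts (b), and proves (c).

Assume (c). Restricting to the closed subsets given by $\mathfrak c_{ij}\times\{t=\tau=0\}$ yields (a). Restricting to $\operatorname{Cone}(L_{ij})\cap\{\tau=1\}$ yields the properness of $L_{12}\times_{W_2}L_{23}\to W_{13}$.

Condition (c) also shows that $\pi$ has closed image on $C\cap\big(\overline{\operatorname{Cone}(L_{12})}\times\overline{\operatorname{Cone}(L_{23})}\big)$. That image contains $\operatorname{Cone}(L_{13})$, and hence its closure. Looking at $\tau=0$, we see that every limit of points $\phi^{-s_n}(y_n)$, with $y_n\in\bar L_{13}$ and $s_n\to\infty$, lies in $\mathfrak c_{23}\circ\mathfrak c_{12}$. So does the core of $W_{13}$, because $\mathfrak c_{W_2}\ne\varnothing$. ∎

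**Remark 6.1.3.** Condition (b) clearly holds if either correspondence is compact, or if (1) holds.

Suppose that the $W_i$ are Weinstein of dimensions $2n_i$, and that the correspondences are eventually conic over smooth Legendrians. Then (b) says that the natural map
$$\mathfrak c_{W_1}\times\partial W_2\times\mathfrak c_{W_3}\to\partial W_{12}\times\partial W_{23}$$
misses $\partial L_{12}\times\partial L_{23}$. The source is a finite union of manifolds of dimension at most $n_1+2n_2+n_3-1$. The submanifold to be missed has codimension $n_1+2n_2+n_3$. By transversality, (P) holds after generic small contact isotopies of the two boundaries.

### 6.2. Proof of Theorem I

By Lemma 6.1.2, $L_{13}$ is closed and $\mathfrak c_{13}\subset\mathfrak c_{23}\circ\mathfrak c_{12}$. Moreover, any two microsheaves supported in $\Sigma_{12}$ and $\Sigma_{23}$ form a proper pair. This covers every use of $\star$ below.

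*The three rows.* Definition 5.1.1 gives the three horizontal functors. They are exact in each variable and associative by Theorem 5.1.2. The support estimate in that theorem gives the targets of the top and bottom rows.

For the middle row, the same estimate shows that $F_{23}\star F_{12}$ is supported in $\operatorname{Cone}(L_{13})\cup\{\tau=0\}$ and in $\{t\ge-2N\}$. By Lemma 6.1.1, it is a quantization of $L_{13}$.

*The upper square.* This is Theorem 5.1.2(2).

*The lower square.* Fix $c>N$. Let $F_{12}$ and $F_{23}$ be quantizations, and put
$$G_{ij}=i_\infty^*F_{ij},\qquad H_{ij}=G_{ij}\boxtimes k_{[c,\infty)}.$$
On $\{t>N\}$, the restriction $k_{(N,\infty)}\to k_{[c,\infty)}$ gives a morphism $F_{ij}\to H_{ij}$. Since $H_{ij}$ is supported in the closed set $\{t\ge c\}$, this extends uniquely to a global morphism $a_{ij}$, natural in $F_{ij}$. Its fibre $F'_{ij}$ satisfies
$$\operatorname{supp}F'_{ij}\subset\Sigma_{ij}\cap\{t\le c,\ \tau\ge0\}.$$

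By Theorem 5.1.2(4), we obtain a natural morphism
$$a_{23}\star a_{12}:F_{23}\star F_{12}\to H_{23}\star H_{12}\simeq(G_{23}\circ G_{12})\boxtimes k_{[2c,\infty)}.\tag{5}$$
Its fibre is an iterated extension of
$$F'_{23}\star F'_{12},\qquad F'_{23}\star H_{12},\qquad H_{23}\star F'_{12}.$$
We claim that all three vanish on $\{t>2c\}$. For the first, this is the support estimate.

For the second, use the cofibre sequence $k_{(c,\infty)}\to k_{[c,\infty)}\to k_{\{c\}}$. The microsupport of $k_{(c,\infty)}$ lies in $\tau\le0$, while $F'_{23}$ is supported in $\tau\ge0$. By (4), the microsheaf $F'_{23}\star(G_{12}\boxtimes k_{(c,\infty)})$ is supported in $\tau=0$, with $t$ bounded below. It vanishes by Lemma 6.1.1. Therefore
$$F'_{23}\star H_{12}\simeq F'_{23}\star(G_{12}\boxtimes k_{\{c\}}),$$
and the right side is supported in $\{t\le2c\}$. The third term is treated symmetrically.

Thus (5) is an isomorphism on $\{t>2c\}$, which gives a natural isomorphism
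$$i_\infty^*(F_{23}\star F_{12})\simeq i_\infty^*F_{23}\circ i_\infty^*F_{12}.$$

*The clean case.* Use the coordinates $(\phi^{-\log\tau}(x),t,\tau)$ on each $W_{ij}\times T_+$. In them,
$$\Xi=\operatorname{Cone}(L_{12})\times\operatorname{Cone}(L_{23})=L_{12}\times L_{23}\times\mathbb R_{>0}^2,$$
and $C$ is still given by the equations in (4). So $\Xi$ meets $C$ cleanly along $P\times\mathbb R_{>0}$, which maps to $\operatorname{Cone}(L_{13})$ by a proper submersion. Proposition 5.3.1, applied to $F_{12}\boxtimes F_{23}$, gives the description of the top arrow. ∎

**Remark 6.2.1.** The lower right corner in [LNS] is written with $\mathfrak c_{13}$. Composites of quantizations always land in that subcategory, by the commutativity of the diagram.

The inclusion $\mathfrak c_{13}\subset\mathfrak c_{23}\circ\mathfrak c_{12}$ can be strict: take $W_2$ a point, $L_{12}$ empty and $L_{23}$ noncompact. It is an equality when both correspondences are eventually conic and proper over $W_2$. Indeed, a point of $\mathfrak c_{12}\times_{W_2}\mathfrak c_{23}$ whose image is outside the core then has $x_2\notin\mathfrak c_{W_2}$. Its forward orbit therefore eventually lies in $\bar L_{12}\times_{W_2}\bar L_{23}$.

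## Appendix A. Improper compositions

Both examples take place in cotangent bundles, with coefficients in a field. We require the lower two rows of the diagram to be the usual operations on sheaves.

**Example A.1** (the targets can be wrong). Let $M_1=M_2=\mathbb R/2\pi\mathbb Z$, let $M_3$ be a point, and put $W_i=T^*M_i$. Consider
$$Z=\{x_2=1-\cos x_1\}\sqcup\{x_2=\pi\}\subset M_1\times M_2,\qquad Z'=\{0,\pi\}\subset M_2 .$$
Let $L_{12}$ and $L_{23}$ be their conormal bundles, placed at $t=0$. These are embedded real analytic conic Legendrians, quantized by $k_Z\boxtimes k_{[0,\infty)}$ and $k_{Z'}\boxtimes k_{[0,\infty)}$.

The first component of $Z$ meets $M_1\times Z'$ only at the origin, where it is horizontal. It contributes a single zero covector to the composite. The second component contributes the zero section. So $\bar L_{13}$ and $\mathfrak c_{23}\circ\mathfrak c_{12}$ are both the zero section of $T^*M_1$, and the bottom arrow would have to take values in local systems. However,
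$$k_{Z'}\circ k_Z\simeq k_{\{0\}}\oplus k_{M_1}.$$
The same example shows that the estimate of [LNS, Lemma 7.1.2] needs a non-characteristic hypothesis.

**Example A.2** (there may be no top arrow). Let $W_1$ and $W_3$ be points and $W_2=T^*S^1$. Choose a smooth function $b\ge0$ supported in $[-1,1]$, with $b(0)=1$ and $|b'|\le2$, whose only critical values are $0$ and $1$. For $n\ge2$, using a local coordinate $x$ on $S^1$, put
$$A_n=\{(x,t)\mid 0\le t-3\cdot10^nx<b(10^nx)\},\qquad A'_n=A_n+(0,1/n).$$
Let $u:\bigoplus k_{A_n}\to\bigoplus k_{A'_n}$ be the sum of the natural translation morphisms. Let $F$ be the fibre of $u$, and $F'$ the fibre of the zero morphism between the same sheaves.

All these sheaves have microsupport in $\tau\ge0$ and support in $|t|\le5$. In $\tau>0$, the microsupports of $k_{A_n}$ and $k_{A'_n}$ lie in the conormals to their boundary curves, whose slopes are in $[10^n,5\cdot10^n]$. These conormals form a locally finite family and define a closed bounded set $L_{12}$. By Lemma 6.1.1, $F$ and $F'$ both quantize $L_{12}$.

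Since $1/n$ is a regular value of $b$, the source and target of $u$ have disjoint microsupports in $\tau>0$. So $u$ is null there, and $F$ and $F'$ have isomorphic images in $\Gamma(\mu sh_{L_{12}})$.

Now compose with the quantization $k_{\{0\}}\boxtimes k_{[0,\infty)}$ of the cotangent fibre. This restricts $F$ and $F'$ to $x=0$. On $\{t<1\}$ the results are
$$H=\bigoplus_n k_{[0,1/n)},\qquad H'=D_{[0,\infty)}\oplus\bigoplus_nk_{[1/n,\infty)}[-1],\qquad\text{where } D=\bigoplus_nk .$$
They are not microlocally isomorphic at $(t,\tau)=(0,1)$. Indeed,
$$\mu hom(D_{[0,\infty)},H)_{(0,1)}\simeq\operatorname*{colim}_{\epsilon\to0}\operatorname{Hom}\big(D,\Gamma([0,\epsilon],H)\big),$$
and $\Gamma([0,\epsilon],H)=\bigoplus_{1/n>\epsilon}k$ is finite-dimensional. Every germ of a morphism $D_{[0,\infty)}\to H$ therefore has finite rank on microstalks. But $D_{[0,\infty)}$ is a direct summand of $H'$.

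Hence no top arrow makes the upper square commute, whatever support is allowed in its target.
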